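\documentclass[11pt,a4paper]{article}
\usepackage[body={155mm,245mm},top=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{theorem*}{Theorem}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\K}{\mathsf K}
\newcommand{\kk}{\mathsf k}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Es}{Es}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Excessive Backlog Probabilities of Stable Jackson Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the constrained random walk on $\Z_+^d$ of a stable Jackson network, and let $p_n(x)$ be the probability that its total population, started from the state $x$, reaches $n$ before $0$. For two parallel queues, under two technical assumptions, \"Unl\"u and Sezer approximated $p_n(x)$ by a hitting probability $\PP_y(\tau<\infty)$ of a limit walk $Y$ in which the most heavily loaded queue is unconstrained. Their relative error decays exponentially if that queue initially has length of order $n$. We prove the same for every stable Jackson network, in any dimension and with no further assumption. The proof determines $p_n(x)$ up to a polynomial factor, as a maximum of finitely many explicit exponentials. A second approximation has exponentially decaying relative error uniformly over all nonzero initial states. For two parallel queues and all stable parameters, we compute $\PP_y(\tau<\infty)$ exactly in terms of the elliptic gamma function, and we give the uniform approximation in closed form.
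\end{abstract}

\section{Introduction}
Let $\N=\{1,\dots,d\}$ be the nodes of a network, let $0$ stand for the outside, and put $\N_0=\N\cup\{0\}$. Fix an irreducible stochastic matrix $P$ on $\N_0$ and numbers $\mu_i>0$, $i\in\N_0$, with sum $1$. Let $e_1,\dots,e_d$ be the unit vectors and $e_0=0$. The walk $X$ on $\Z_+^d$ moves as follows. At each step a pair $(i,j)$ is drawn independently with probability $\mu_iP_{ij}$. Then $X$ jumps by $e_j-e_i$, unless $i\in\N$ and $X$ is on $\partial_i=\{x:x(i)=0\}$, in which case it stays put. The arrival rates are $\lambda_j=\mu_0P_{0j}$. The queues are \emph{parallel} if $P_{i0}=1$ for all $i\in\N$ and $P_{00}=0$.

Let $\nu$ solve $\nu P=\nu$, $\nu_0=\mu_0$, and put $\rho_i=\nu_i/\mu_i$. Our only assumption is stability. We label the nodes so that
\[
\rho\doteq\rho_1=\max_{i\in\N}\rho_i<1,
\]
and call $i\in\N$ a \emph{bottleneck} if $\rho_i=\rho$. For $x\in\Z^d$ write $|x|=\sum_{i\in\N}x(i)$ (a signed sum), and set
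\[
A_n=\{x\in\Z_+^d:|x|\le n\},\qquad \partial A_n=\{x\in\Z_+^d:|x|=n\},\qquad \tau_n=\inf\{k\ge0:|X_k|=n\}.
\]
The probability $p_n(x)=\PP_x(\tau_n<\tau_0)$ is that of the overflow of a shared buffer of size $n$ before the network empties.

Let $\bar X^j$ be the walk driven by the same pairs, with the constraint on $\partial_j$ removed. Let $\bar\tau^j_n$ be the first time $|\bar X^j|=n$, and put $q^j_n(x)=\PP_x(\bar\tau_n^j<\infty)$. We omit the superscript when $j=1$. With $T_n(x)=(n-x(1),x(2),\dots,x(d))$, the process $Y=T_n(\bar X)$ is a walk on $\Z\times\Z_+^{d-1}$ whose dynamics do not depend on $n$. If $\tau$ is its hitting time of $\partial B=\{y:y(1)=y(2)+\dots+y(d)\}$, then
\[
q_n(x)=\PP_{T_n(x)}(\tau<\infty).
\]

For a fixed initial state, the decay rate of $p_n$ is found in \cite{GK} and its order of magnitude in \cite{Bl}. The approximation of $p_n$ by $q_n$ is due to Sezer \cite{S15}. Exponential decay of its relative error is known for two tandem queues \cite{S18}, their Markov modulated version \cite{KS}, $d$ tandem queues \cite{S25}, and two parallel queues \cite[Theorem 6.1]{US}. The last result concerns the initial points $\lfloor nx\rfloor$ with $x(1)>0$, and it assumes
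\begin{equation}\label{e:old}
\rho_1\ne\rho_2,\qquad r^2<\rho_2,\qquad\text{where } r=\frac{\lambda_1+\lambda_2}{\mu_1+\mu_2}.
\end{equation}
The present work extends it to all stable networks and then removes the restriction on the initial point. Section \ref{s:compare} gives a detailed comparison.

Throughout, $n\ge2$, and $c,C$ denote positive constants that may change from line to line. They depend on the network, and on the parameters $\varepsilon,\theta$ where these appear, but not on $n$ or on the initial state.

\subsection{Summary of the analysis}
The main result is the following.

\begin{theorem*}[Theorem \ref{t:main}]
For every stable Jackson network and every $\varepsilon>0$,
\[
\frac{|\PP_x(\tau_n<\tau_0)-\PP_{T_n(x)}(\tau<\infty)|}{\PP_x(\tau_n<\tau_0)}\le Ce^{-cn}
\qquad\text{for all }x\in A_n\text{ with }x(1)\ge\varepsilon n.
\]
If node $1$ is the only bottleneck, or if $P_{10}>0$, the left side is at most $n^C\theta^{x(1)}$ on all of $A_n\setminus\{0\}$, for some $\theta<1$. For parallel queues one can take $\theta=\rho$.
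\end{theorem*}

The walks $X$ and $\bar X$ coincide until $\sigma_1=\inf\{k:X_k\in\partial_1\}$. So, as in \cite{US}, one must show that an overflow is unlikely to happen after $\sigma_1$. The steps are:
\begin{enumerate}
\item We attach a log-linear subharmonic function to each set of nodes, and show that these finitely many functions dominate a whole continuous family (Section \ref{s:sub}).
\item We bound the tails of $\tau$ and $\tau_0$ (Section \ref{s:tails}).
\item We build supermartingales that determine $p_n$ up to a polynomial factor (Section \ref{s:LD}). Since node $1$ is a bottleneck, they can be multiplied by $\theta^{x(1)}$ at a cost of second order in $1-\theta$.
\end{enumerate}
Section \ref{s:together} combines these steps. It also gives an approximation valid on all of $A_n\setminus\{0\}$ (Theorem \ref{t:all}). Section \ref{s:two} treats two parallel queues: Theorem \ref{t:exact} is the exact formula for $\PP_y(\tau<\infty)$, and Theorem \ref{t:uniform} is the uniform approximation in closed form.

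\section{Subharmonic functions of $X$}\label{s:sub}
For $w\in(0,\infty)^{\N_0}$ and $x\in\mathbb R^{\N_0}$ define
\[
[w,x]=\prod_{i\in\N_0}w_i^{x(i)},\qquad \delta_i(w)=w_i-(Pw)_i,\qquad H(w)=-\sum_{i\in\N_0}\frac{\mu_i\delta_i(w)}{w_i}.
\]
A state $x\in\Z^d$ is always given the extra coordinate $x(0)=n-|x|$. The jump $e_j-e_i$ then multiplies $[w,x]$ by $w_j/w_i$. Let $Z$ be $X$ or $\bar X$, let $\CC$ be its set of constrained nodes, and let $Lg(x)=\EE_x[g(Z_1)]-g(x)$. We obtain
\begin{equation}\label{e:L}
L[w,\cdot](x)=[w,x]\Big(H(w)+\sum_{i\in\CC:\,x(i)=0}\frac{\mu_i\delta_i(w)}{w_i}\Big).
\end{equation}
Because $\sum_{i\in\N_0}\nu_i\delta_i(w)=0$ and $\nu_0=\mu_0$,
\begin{equation}\label{e:H}
H(w)=\sum_{i\in\N}\delta_i(w)\Big(\frac{\nu_i}{w_0}-\frac{\mu_i}{w_i}\Big).
\end{equation}
Call $w$ \emph{excessive} if $\delta_i(w)\ge0$ for all $i\in\N$. By the minimum principle, $w_0$ is then the smallest entry of $w$.

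For $I\subset\N$ let $R_Iw$ be the vector that equals $w$ off $I$ and satisfies $\delta_i(R_Iw)=0$ on $I$. Its $j$th entry is the mean of $w$ at the first exit from $I$ of the $P$-chain started at $j$. If $\delta_i(w)\ge0$ on a set $\CC\subset\N$ and $I\subset I'\subset\CC$, then
\begin{equation}\label{e:R}
R_{I'}w\le R_Iw\le w,\qquad \delta_i(R_Iw)\ge0\quad(i\in\CC).
\end{equation}
Let $\hat P$ be the transition matrix of the $P$-chain watched on $J=\N_0\setminus I$. The restriction of $\nu$ to $J$ is invariant for $\hat P$, and
\begin{equation}\label{e:trace}
H(R_Iw)=\sum_{i,j\in J}\mu_i\hat P_{ij}\Big(\frac{w_j}{w_i}-1\Big).
\end{equation}
This is a convex function of $(\log w_j)_{j\in J}$.

For nonempty $S\subset\N$ let $h^S_j$ be the probability that the $P$-chain started at $j$ visits $S$ before $0$; thus $h^S=1$ on $S$ and $h_0^S=0$. The numbers $\delta_i(h^S)$, $i\in\N$, are nonnegative, vanish off $S$, and are not all zero. Define
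\[
r_S=\frac{\sum_{i\in S}\nu_i\delta_i(h^S)}{\sum_{i\in S}\mu_i\delta_i(h^S)}\le\rho,\qquad
w^S=r_S+(1-r_S)h^S,\qquad f(x)=\max_{S\ni1}\,[w^S,x].
\]
The vector $w^S$ is excessive. By \eqref{e:H},
\begin{equation}\label{e:root}
H(w^S)=0,\qquad H\big(s+(1-s)h^S\big)<0\quad\text{for }r_S<s<1.
\end{equation}
Hence $[w^S,\cdot]$ is $X$-subharmonic. Note that $r_{\{1\}}=\rho$, so
\begin{equation}\label{e:fbounds}
\rho^n\le f(x)\le\rho^{n-|x|}\qquad(x\in A_n).
\end{equation}
Also $f=1$ at all states of $X$ or $\bar X$ with $|x|=n$. For two parallel queues, $f(x)=\rho^{n-x(1)}\vee r^{n-|x|}$.

\begin{lemma}\label{l:add}
$w^S\le w^{S\cup\{1\}}$.
\end{lemma}
\begin{proof}
Clearly $h^S\le h^{S\cup\{1\}}$. The numerator of $r_S$ equals $\nu_0(Ph^S)_0$, so
\[
\frac1{r_S}-\frac1\rho=\frac{\sum_{i\in S}(\mu_i-\nu_i/\rho)\,\delta_i(h^S)}{\nu_0(Ph^S)_0}.
\]
The coefficients $\mu_i-\nu_i/\rho$ are nonnegative, and the one with $i=1$ is zero. Adding $1$ to $S$ does not increase $\delta_i(h^S)$ for $i\in S$, and does not decrease the denominator. Thus $r_S\le r_{S\cup\{1\}}$. Finally, $w^S=1-(1-r_S)(1-h^S)$.
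\end{proof}

\begin{proposition}\label{p:extreme}
Let $w\le1$ be excessive and nonconstant, with $H(w)\ge0$. Then $[w,x]\le f(x)$ for all $x\in\mathbb R_+^{\N_0}$. If $H(w)>0$, then $[w,x]\le e^{-c_wx(0)}f(x)$ for some $c_w>0$.
\end{proposition}
\begin{proof}
We use induction on the size of the nonempty set $S=\{i\in\N:\delta_i(w)>0\}$. Put $I=\N\setminus S$, so that $w=R_Iw$ and $w^S=R_Iw^S$. If $w_0\le r_S$, then $w\le w^S$ off $I$, hence everywhere, and Lemma \ref{l:add} gives the claim.

Suppose $w_0>r_S$. For $0\le t<1$ define $v=v(t)$ by $v=R_Iv$ and
\[
w_j=(w^S_j)^t\,v_j^{1-t}\qquad(j\in S\cup\{0\}).
\]
Then $v(0)=w$, $v\le1$ on $S$, and $v_0\to\infty$ as $t\to1$. So $v$ cannot remain excessive, and there is a first $t\in(0,1)$ at which $\delta_i(v)=0$ for some $i\in S$. Fix this $t$. The vector $v$ is excessive, and therefore $v\le1$. The convexity in \eqref{e:trace} gives
\[
0\le H(w)\le tH(w^S)+(1-t)H(v)=(1-t)H(v).
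\]
If $v$ were constant, $w$ would be a multiple of $s+(1-s)h^S$ with $s=r_S^t$, and \eqref{e:root} would give $H(w)<0$. So $v$ is nonconstant; in particular, this case does not arise when $S$ is a singleton. The induction hypothesis gives $[v,x]\le f(x)$. By H\"older's inequality, $w\le(w^S)^tv^{1-t}$ on $I$ as well. Hence $[w,x]\le[w^S,x]^t[v,x]^{1-t}\le f(x)$.

If $H(w)>0$, apply the first part to $w+\epsilon(1-w)$ with $\epsilon>0$ small, and note that $w_0<1$.
\end{proof}

For $S\ni1$ and $\theta\in[\rho,1]$, let $w^{S,\theta}$ be $w^S$ with its entry $w_1^S=1$ replaced by $\theta$. Define
\[
\kappa(\theta)=\max_{S\ni1,\ I\subset\N\setminus\{1\}}\big(H(R_Iw^{S,\theta})-H(R_Iw^S)\big)^+ .
\]

\begin{proposition}\label{p:kappa}
We have $\kappa(\theta)\le(1-\theta)^2/\theta$. If node $1$ is the only bottleneck, or if $P_{10}>0$, then $\kappa(\theta)=0$ for some $\theta<1$. For parallel queues, $\kappa(\rho)=0$.
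\end{proposition}
\begin{proof}
By \eqref{e:trace}, the difference in the definition of $\kappa$ equals $(1-\theta)(\beta/\theta-\alpha)$, where
\[
\alpha=\sum_{i\in J\setminus\{1\}}\frac{\mu_i}{w_i^S}\hat P_{i1},\qquad
\beta=\mu_1\sum_{j\in J\setminus\{1\}}\hat P_{1j}w_j^S\le1 .
\]
We have $\mu_i/w_i^S\ge\nu_i/\rho$ for all $i\in\N_0$; for $i=0$ this is $r_S\le\rho$. The invariance of $\nu$ therefore gives
\begin{equation}\label{e:flow}
\alpha\ge\frac{\nu_1}{\rho}(1-\hat P_{11})=\mu_1(1-\hat P_{11})=\beta+\mu_1\delta_1(R_Iw^S)\ge\beta+\mu_1(1-r_S)\delta_1(h^S).
\end{equation}
Thus $\alpha\ge\beta$, which proves the first claim.

For the second claim it suffices to have $\alpha>\beta$ for all $S$ and $I$. This holds if $\delta_1(h^S)>0$, in particular if $P_{10}>0$. If $\delta_1(h^S)=0$ and node $1$ is the only bottleneck, then $r_S<\rho$, so $\mu_i/w^S_i>\nu_i/\rho$ for all $i\ne1$. Since $\hat P_{11}<1$, the first inequality in \eqref{e:flow} is then strict.

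For parallel queues, $\alpha=\lambda_1/r_S$ and $\beta=\mu_1r_S$, so $\beta/\alpha=r_S^2/\rho\le\rho$.
\end{proof}

\section{Tails of $\tau$ and $\tau_0$}\label{s:tails}
In this section vectors are rows indexed by $\N$. Let $Q$ be the restriction of $P$ to $\N$, and let $G=(\mathrm{Id}-Q)^{-1}\ge0$. The traffic equations read $\lambda=\nu(\mathrm{Id}-Q)$. If $\chi_i\in\{0,1\}$ indicates that server $i$ is able to serve, the mean increment of the walk is
\begin{equation}\label{e:mean}
(\nu-\mu\chi)(\mathrm{Id}-Q),\qquad (\mu\chi)_i=\mu_i\chi_i.
\end{equation}

\begin{proposition}\label{p:drift}
There is $\epsilon_0>0$ such that, for every $j\in\N$ and every state $x$ of $\bar X^j$,
\[
\PP_x\big(|\bar X^j_k|-|x|>-\epsilon_0k\big)\le Ce^{-ck}.
\]
Consequently $\PP_x(k\le\bar\tau^j_n<\infty)\le Ce^{-ck}$ whenever $|x|\le n$.
\end{proposition}
\begin{proof}
Choose $\epsilon_0>0$ so small that $\nu'=\nu+2\epsilon_0e_jG\le\mu$ for every $j$. Let $\chi(l)$ be the vector $\chi$ at time $l$, so that $\chi_j(l)=1$ always. Put $U_k=\sum_{l<k}(\nu'-\mu\chi(l))$. By \eqref{e:mean},
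\begin{equation}\label{e:dec}
\bar X^j_k=x+M_k-2\epsilon_0ke_j+U_k(\mathrm{Id}-Q),
\end{equation}
where $M$ is a martingale with bounded increments and $M_0=0$. Let $M_k^*=\max_{l\le k,\,i}|M_l(i)|$ and $U_k^*(i)=\max_{l\le k}U_l(i)\ge0$.

The coordinate $U(j)$ never increases. For $i\ne j$, the coordinate $U(i)$ increases at step $l$ only if $\bar X^j_l(i)=0$, and then by at most $1$. At such a time \eqref{e:dec} gives $U_l(i)\le-M_l(i)+(U_lQ)(i)$. Therefore $U_k^*\le(1+M_k^*)\mathbf1+U_k^*Q$, and so $U_k^*\le(1+M_k^*)\mathbf1G$.

The row sums of $\mathrm{Id}-Q$ are $P_{i0}\ge0$. Adding the coordinates in \eqref{e:dec} thus gives
\[
|\bar X^j_k|-|x|\le-2\epsilon_0k+C(1+M_k^*).
\]
The maximal Azuma--Hoeffding inequality proves the first claim, and a sum over times proves the second.
\end{proof}

The next bound expresses the known geometric ergodicity of $X$ \cite{FMMS}. We include a short proof.

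\begin{proposition}\label{p:empty}
$\EE_x[e^{c\tau_0}]\le Ce^{C|x|}$ for all $x\in\Z_+^d$.
\end{proposition}
\begin{proof}
Let $W=xG$ and $\zeta=\mathbf1G$, so that $W=x+WQ$ and $\zeta=\mathbf 1+\zeta Q$. Put $\Psi(x)=\sum_j\exp(\epsilon W_j/\zeta_j)$. If $x(j)>0$, then $W_j$ has mean increment $\nu_j-\mu_j<0$ by \eqref{e:mean}. For small $\epsilon$, the $j$th term of $\Psi$ then contracts in mean by a fixed factor. If $x(j)=0$, then
\[
W_j/\zeta_j\le(1-1/\zeta_j)\max_iW_i/\zeta_i,
\]
so the $j$th term is $o(\Psi(x))$ as $|x|\to\infty$. Hence $L\Psi\le-c\Psi$ outside a finite set. For an irreducible chain and $\Psi\ge1$, this drift condition implies $\EE_x[e^{c\tau_0}]\le C\Psi(x)$ for some $c,C>0$ \cite[Chapter 15]{MT}.
\end{proof}

By these two propositions we can fix an integer $C_0$ such that, for all $x\in A_n$,
\begin{equation}\label{e:trunc}
\PP_x(C_0n<\bar\tau_n<\infty)+\EE_x[\tau_0;\,\tau_0>C_0n]\le C\rho^{2n}.
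\end{equation}
In particular, $\EE_x\tau_0\le Cn$ on $A_n$.

\section{LD limit for $\PP_x(\tau_n<\tau_0)$}\label{s:LD}
\begin{theorem}\label{t:LD}
For all $x\in A_n\setminus\{0\}$,
\[
c\,f(x)\le p_n(x)\le n^Cf(x).
\]
Moreover, $q_n\le n^Cf$ on $A_n$. In particular, for nonzero $x\in\mathbb R_+^d$ with $|x|<1$, the large deviations limit is
\[
\lim_{n\to\infty}-\frac1n\log p_n(\lfloor nx\rfloor)=\min_{S\ni1}\Big\{-(1-|x|)\log r_S-\sum_{i\in\N}x(i)\log w_i^S\Big\}.
\]
\end{theorem}

The two subsections below prove the upper and the lower bounds.

\subsection{Upper bound}
We treat two cases together:
\begin{enumerate}
\item[(A)] $Z=X$, $\CC=\N$ and $\theta=1$;
\item[(B)] $Z=\bar X$, $\CC=\N\setminus\{1\}$ and $\theta\in[\rho,1]$.
\end{enumerate}
Note that $\kappa(1)=0$.

\begin{proposition}\label{p:super}
In both cases, let $x\in A_n$, and let $\sigma\le C_0n$ be a stopping time not exceeding the first time $|Z|=n$. Then
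\[
\EE_x\big[\theta^{Z_\sigma(1)}f(Z_\sigma)\big]\le n^Ce^{C_0\kappa(\theta)n}\,\theta^{x(1)}f(x).
\]
\end{proposition}
\begin{proof}
For $S\ni1$ we have $\delta_i(w^{S,\theta})\ge0$ on $\CC$, so \eqref{e:R} applies to $w^{S,\theta}$. Call a pair $(S,I)$ with $S\ni1$ and $I\subset\CC$ \emph{admissible} if $R_Iw^{S,\theta}<w^{S,\theta}$ at every point of $I$. All pairs $(S,\emptyset)$ are admissible.

Let $(S,I)$ be admissible and write $u=w^{S,\theta}$, $w=R_Iu$. Suppose $j\in\CC$ and $\delta_j(w)>0$, so that $j\notin I$. Put $w'=R_{I\cup\{j\}}u$. Then $w'\le w$ and $w'_j=(Pw')_j<w_j=u_j$, so $(S,I\cup\{j\})$ is admissible. There are finitely many triples $(S,I,j)$, and $w_i<u_i$ on $I$. We can therefore choose one $\vartheta\in(0,1)$ such that always
\begin{equation}\label{e:interp}
w_i\le u_i^{1-\vartheta}(w_i')^{\vartheta}\qquad(i\ne j).
\end{equation}
(Off $I\cup\{j\}$ the three vectors agree.)

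Let $c_0=0$ and $c_{k+1}=(c_k+1)/\vartheta$. Let $\tilde x$ be $x$ with $x(0)$ increased by $C_1\log n$, where $C_1$ is chosen below. Define
\[
F(x)=\sum_{(S,I)\text{ admissible}}n^{c_{\#I}}\,[R_Iw^{S,\theta},\tilde x].
\]
Consider the states $x$ of $Z$ with $|x|\le n$. The only coordinate that can be negative is $x(1)$, in case (B), and there all vectors occurring in $F$ have the same entry $\theta$. Hence
\begin{equation}\label{e:F}
n^{-C}\theta^{x(1)}f(x)\le\theta^{x(1)}f(\tilde x)\le F(x)\le n^C\theta^{x(1)}f(x).
\end{equation}
We claim that, at these states,
\begin{equation}\label{e:LF}
LF\le(\kappa(\theta)+C/n)F .
\end{equation}
Apply \eqref{e:L} to the term of $F$ indexed by $(S,I)$, with $u$ and $w$ as above.

A boundary term in \eqref{e:L} is positive only if $x(j)=0$ and $\delta_j(w)>0$. In that case \eqref{e:interp} gives
\[
n^{c_{\#I}}[w,\tilde x]\le n^{c_{\#I}}[u,\tilde x]^{1-\vartheta}[w',\tilde x]^\vartheta\le n^{c_{\#I}-\vartheta c_{\#I+1}}F(x)=F(x)/n.
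\]

For the term $H(w)$, consider the excessive vector $w^*=R_Iw^S\le1$. If $H(w^*)\le0$, then $H(w)\le\kappa(\theta)$. If $H(w^*)>0$, Proposition \ref{p:extreme} and \eqref{e:F} give
\[
[w,\tilde x]\le\theta^{x(1)}[w^*,\tilde x]\le n^{-cC_1}\theta^{x(1)}f(\tilde x)\le n^{-cC_1}F(x).
\]
(In case (B) we have $w_1^*=1$, so the sign of $x(1)$ does not matter.) Choose $C_1$ with $cC_1\ge c_d+1$. Such a term then contributes at most $CF(x)/n$. This proves \eqref{e:LF}.

Thus $F(Z_k)e^{-k(\kappa(\theta)+C/n)}$, stopped when $|Z|=n$, is a supermartingale. Optional sampling and \eqref{e:F} finish the proof.
\end{proof}

Take $\theta=1$ and recall that $f=1$ when $|x|=n$. The proposition shows that $\PP_x(\tau_n\le C_0n)$ and $\PP_x(\bar\tau_n\le C_0n)$ are at most $n^Cf(x)$. Together with \eqref{e:trunc} and \eqref{e:fbounds}, this proves both upper bounds in Theorem \ref{t:LD}.

\subsection{Lower bound}
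The function $[w^S,\cdot]$ is subharmonic, is at most $1$ on $\partial A_n$, and equals $r_S^n$ at the origin. Hence $p_n(x)\ge[w^S,x]-r_S^n$. Since
\[
[w^S,x]=r_S^n\prod_{i\in\N}(w_i^S/r_S)^{x(i)},
\]
either $[w^S,x]\ge(1+c)r_S^n$ or $[w^S,x]=r_S^n\le\rho^n$. In the first case $p_n(x)\ge c[w^S,x]$. So it remains to prove $p_n(x)\ge c\rho^n$ for $x\ne0$.

If $x(1)\ge1$, the choice $S=\{1\}$ gives $p_n(x)\ge(1/\rho-1)\rho^n$. From any $x\neq0$ with $|x|<n$, with probability at least $c$ the next steps bring in a new customer and route it to node $1$. The walk then reaches $x+e_1$ without visiting $0$. This completes the proof of Theorem \ref{t:LD}.\qed

\section{Completion of the limit analysis}\label{s:together}
\begin{theorem}\label{t:main}
For every stable Jackson network the following hold.
\begin{enumerate}
\item[(a)] For each $\varepsilon>0$, $|p_n(x)-q_n(x)|\le Ce^{-cn}p_n(x)$ for all $x\in A_n$ with $x(1)\ge\varepsilon n$.
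\item[(b)] If node $1$ is the only bottleneck, or if $P_{10}>0$, there is $\theta<1$ such that
\[
|p_n(x)-q_n(x)|\le n^C\theta^{x(1)}p_n(x)\qquad\text{for all }x\in A_n\setminus\{0\}.
\]
For parallel queues this holds with $\theta=\rho$.
\end{enumerate}
\end{theorem}
\begin{proof}
The walks $X$ and $\bar X$ agree up to time $\sigma_1\le\tau_0$. By the strong Markov property,
\[
p_n(x)-q_n(x)=\EE_x\big[(p_n-q_n)(\bar X_{\sigma_1});\ \sigma_1<\bar\tau_n\big].
\]
The event $\{\sigma_1>C_0n\}$ contributes at most $C\rho^{2n}$, by \eqref{e:trunc}. This is at most $C\theta^{x(1)}f(x)$ for any $\theta\in[\rho,1]$. On the complementary event we use $|p_n-q_n|\le n^Cf$ and $\bar X_{\sigma_1}(1)=0$. Proposition \ref{p:super}, case (B), with $\sigma=\sigma_1\wedge\bar\tau_n\wedge C_0n$, and the lower bound of Theorem \ref{t:LD} now give
\[
|p_n(x)-q_n(x)|\le n^Ce^{C_0\kappa(\theta)n}\theta^{x(1)}p_n(x).
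\]
Part (b) follows from Proposition \ref{p:kappa}. For (a), the same proposition gives
\[
C_0\kappa(\theta)+\varepsilon\log\theta\le C_0(1-\theta)^2/\theta-\varepsilon(1-\theta).
\]
The right side is negative for $\theta$ close to $1$, because $C_0$ does not depend on $\theta$.
\end{proof}

\subsection{Arbitrary initial points}
Near $\partial_1$ the approximation $q_n$ can fail; see Remark \ref{r:sharp}. To cover all initial points we use all $d$ limit walks. For $z\in\Z_+^d\setminus\{0\}$ define
\[
\mathcal G(x,z)=\EE_x\sum_{k<\tau_0}1_{\{X_k=z\}},\qquad
\Es_j(z)=\PP_z\big(|\bar X^j_k|<|z|\text{ for all }k\ge1\big).
\]
Neither quantity depends on $n$, and $\Es_j(z)$ does not depend on $z(j)$. Conditioning on the first step writes $\Es_j(z)$ as a combination of the numbers $1-q^j_{|z|}(z-e_i)$. Let $j(z)$ be an index at which $z$ is largest.

\begin{theorem}\label{t:all}
For every stable Jackson network, uniformly in $x\in A_n\setminus\{0\}$,
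\begin{equation}\label{e:all}
\sum_{z\in\partial A_n}\mathcal G(x,z)\Es_{j(z)}(z)=\big(1+O(e^{-cn})\big)\,p_n(x).
\end{equation}
The probability of an overflow during an excursion from the empty state satisfies
\begin{equation}\label{e:busy}
\sum_{i\in\N}\lambda_ip_n(e_i)=\Pi(n)\rho^n\big(1+O(e^{-cn})\big),
\end{equation}
where $\Pi$ is a nonzero polynomial whose degree is less than the number of bottlenecks.
\end{theorem}
\begin{proof}
Let $\Es(z)=\PP_z(|X_k|<|z|\text{ for }1\le k\le\tau_0)$. A decomposition at the last visit to $\partial A_n$ before $\tau_0$ gives
\begin{equation}\label{e:last}
p_n(x)=\sum_{z\in\partial A_n}\mathcal G(x,z)\Es(z).
\end{equation}
We claim that
\begin{equation}\label{e:Es}
|\Es(z)-\Es_j(z)|\le Ce^{-c|z|}\qquad\text{if }z(j)\ge|z|/(2d).
\end{equation}
Put $n=|z|$ and $k=z(j)$. The walks $X$ and $\bar X^j$ agree up to time $k$, and $\tau_0\ge k$. So the two events can differ only through a return to level $n$ after time $k$ (before $\tau_0$, in the case of $X$). For $\bar X^j$ this has probability at most $Ce^{-ck}$, by Proposition \ref{p:drift}. For $X$, that proposition, Theorem \ref{t:LD} and \eqref{e:fbounds} give the bound $Ce^{-ck}+n^C\rho^{\epsilon_0k}$. This proves \eqref{e:Es}. Since
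\[
\sum_{z\in\partial A_n}\mathcal G(x,z)\le p_n(x)\max_{z\in\partial A_n}\EE_z\tau_0\le Cn\,p_n(x),
\]
\eqref{e:all} follows.

The stationary distribution of $X$ is proportional to $\prod_i\rho_i^{z(i)}$. The cycle formula therefore gives $\sum_i\lambda_i\mathcal G(e_i,z)=\prod_i\rho_i^{z(i)}$. By \eqref{e:last}, the left side of \eqref{e:busy} equals
\begin{equation}\label{e:bn}
b_n=\sum_{z\in\partial A_n}\Es(z)\prod_i\rho_i^{z(i)}.
\end{equation}
Extend $\Es$ by zero to $\Z^d$, and let $\nabla_i$ be the backward difference in coordinate $i$. Then
\[
\prod_i(1-\rho_is)\sum_{n\ge1}b_ns^n=\sum_z(\nabla_1\cdots\nabla_d\Es)(z)\prod_i(\rho_is)^{z(i)}.
\]
Take the difference $\nabla_{j(z)}$ first and use \eqref{e:Es}. This shows that $\nabla_1\cdots\nabla_d\Es(z)=O(e^{-c|z|})$, so the right side is holomorphic in a disc of radius larger than $1/\rho$. Hence $b_n=\Pi(n)\rho^n+O(e^{-cn}\rho^n)$, with the stated bound on the degree. Finally, $b_n\ge c\rho^n$ by Theorem \ref{t:LD}.
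\end{proof}

\section{Computation of $\PP_y(\tau<\infty)$ for two parallel queues}\label{s:two}
In this section $d=2$ and the queues are parallel. We do not assume \eqref{e:old}.

\subsection{The exact formula}
This subsection does not use $\rho_1\ge\rho_2$. Put $v(k,j)=\PP_{(k+j,j)}(\tau=\infty)$. Then $v(0,j)=0$, and for $k\ge1$, $j\ge0$,
\begin{equation}\label{e:rec}
v(k,j)=\lambda_1v(k-1,j)+\mu_1v(k+1,j)+\lambda_2v(k-1,j+1)+\mu_2v(k+1,j-1),
\end{equation}
with the convention $v(k+1,-1)=v(k,0)$. For $|a|,|b|<1$ define
\[
\mathsf V(a,b)=\sum_{k,j\ge0}v(k,j)a^kb^j,\qquad \mathsf A(a)=\mathsf V(a,0),\qquad \mathsf D(b)=(\mu_1+\mu_2b)\sum_{j\ge0}v(1,j)b^j.
\]
Write $\xi=b/a$. Multiplying \eqref{e:rec} by $a^kb^j$ and summing gives
\[
(1-\lambda_1a-\mu_1/a-\mu_2\xi-\lambda_2/\xi)\,\mathsf V(a,b)=\mu_2(1-\rho_2/\xi)\mathsf A(a)-\mathsf D(b).
\]
The first factor vanishes on the characteristic surface of \cite{US}, written in reciprocal variables. Its equation can be put in the form
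\begin{equation}\label{e:curve}
\mu_2(1-\xi)(1-\rho_2/\xi)=\mu_1(1-a)(1-\rho_1a)/a.
\end{equation}
On this surface, for $0<|a|,|b|<1$, we get
\begin{equation}\label{e:AD}
\mathsf D(b)=\mu_2(1-\rho_2/\xi)\mathsf A(a)=\frac{\mu_1(1-a)(1-\rho_1a)}{a(1-\xi)}\mathsf A(a).
\end{equation}
By Proposition \ref{p:drift}, $v(k,0)\to1$, so $(1-a)\mathsf A(a)\to1$ as $a\uparrow1$. Letting $(a,\xi)\to(1,\rho_2)$ along the real part of the surface gives
\begin{equation}\label{e:norm}
\mathsf D(\rho_2)=\frac{\mu_1-\lambda_1}{1-\rho_2}.
\end{equation}

We now parametrize the surface. Let $\eta_i=\sqrt{\lambda_i\mu_i}$; stability gives $2\eta_1+2\eta_2<1$. Define $\kk'\in(0,1)$ by
\[
4(\eta_1+\eta_2\kk')(\eta_1+\eta_2/\kk')=1.
\]
Let $\sn,\cn,\dn$ be the Jacobi functions of modulus $\kk=\sqrt{1-\kk'^2}$, with complete integrals $\K,\K'$. Define $\gamma\in(0,\K/2)$ by $\sn^22\gamma=\eta_1/(\eta_1+\eta_2\kk')$. Put $c_*=\sqrt{\kk'/(\eta_1\eta_2)}$ and
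\[
a(\omega)=\frac{\kk'/\sqrt{\rho_1}}{\dn(\omega+\gamma)\dn(\omega-\gamma)},\qquad
\xi(\omega)=\sqrt{\rho_2}\,\frac{\dn(\omega+\gamma)}{\dn(\omega-\gamma)},\qquad
b(\omega)=\frac{\kk'\sqrt{\rho_2/\rho_1}}{\dn^2(\omega-\gamma)}.
\]
These functions have periods $2\K$ and $2i\K'$, and $b=a\xi$. They satisfy
\begin{equation}\label{e:sym}
a(-\omega)=a(\omega),\qquad \xi(-\omega)=\rho_2/\xi(\omega),\qquad b(2\gamma-\omega)=b(\omega).
\end{equation}

\begin{lemma}\label{l:param}
\begin{enumerate}
\item[(i)] $(a(\omega),\xi(\omega))$ satisfies \eqref{e:curve}, and $a'/a=-c_*\mu_2(\xi-\rho_2/\xi)$.
\item[(ii)] $0<a<1$ on the imaginary axis, and $|b|<1$ on the strip $0\le\Re\omega\le2\gamma$.
\item[(iii)] The equation $a=1$ has a smallest positive root $\omega_1<\K/2$. Modulo periods, $1-\rho_2/\xi$ has exactly two zeros, $\omega_1$ and $\omega_2=\K-\omega_1$, and two poles, $\omega_3=\gamma+i\K'$ and $\omega_4=\K-\omega_3$. All four are simple.
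\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $s_\pm,c_\pm,d_\pm$ be the values of $\sn,\cn,\dn$ at $\omega\pm\gamma$. The addition theorem gives
\[
\dn2\gamma-d_+d_-=\kk^2s_+s_-\cn2\gamma,\qquad (s_+c_+d_-+s_-c_-d_+)\sn2\gamma=(s_+^2-s_-^2)\cn2\gamma .
\]
Squaring the first identity yields
\[
(d_+^2d_-^2+\kk'^2)\sn^22\gamma+(d_+^2+d_-^2)\cn^22\gamma=2d_+d_-\dn2\gamma.
\]
Our choice of $\kk'$ and $\gamma$ gives $\kk'\sn^22\gamma=2\eta_1\dn2\gamma$ and $\cn^22\gamma=2\eta_2\dn2\gamma$. Division by $2d_+d_-\dn2\gamma$ therefore gives $\lambda_1a+\mu_1/a+\mu_2\xi+\lambda_2/\xi=1$. The second identity gives $a'/a=(d_-/d_+-d_+/d_-)\cn2\gamma/\sn2\gamma$, which is the formula claimed.

(ii) On the imaginary axis, $d_-=\overline{d_+}$ is finite and nonzero. So $a>0$ and $|\xi|=\sqrt{\rho_2}$. Then $\lambda_1a+\mu_1/a\ge1-2\eta_2>\lambda_1+\mu_1$, which excludes $a\in[1,1/\rho_1]$. Since $\dn^2\gamma>\dn^2(\K/2)=\kk'$, we have $a(0)<1/\sqrt{\rho_1}$. By continuity, $a<1$ and $|b|<1$ on the whole axis. The function $b$ is holomorphic on the strip, so \eqref{e:sym} and the maximum principle give $|b|<1$ there.

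(iii) The identity $\dn(\K-\omega)=\kk'/\dn\omega$ gives $\xi(\K-\omega)=\xi(\omega)$ and $a(\K-\omega)=1/(\rho_1a(\omega))$. Thus $a(\K/2)>1$, and $\omega_1$ exists. On $[0,\K]$ we have $0<\xi\le\sqrt{\rho_2}$, so \eqref{e:curve} gives $\xi(\omega_1)=\rho_2$. Finally, $\xi$ is elliptic of order two, with simple zeros at $\omega_3$ and $\omega_4$.
\end{proof}

Write $\mathsf e(\omega)=e^{-\pi\omega/\K'}$ and define
\begin{align*}
\Theta(\omega)&=\prod_{l\ge0}\big(1-\mathsf e(2l\K+\omega)\big)\big(1-\mathsf e(2(l+1)\K-\omega)\big),\\
\Gamma(\omega)&=\prod_{l,m\ge0}\frac{1-\mathsf e(2(l+1)\K+2(m+1)\gamma-\omega)}{1-\mathsf e(2l\K+2m\gamma+\omega)} .
\end{align*}
The latter is the elliptic gamma function \cite{Ru}. The following facts can be read off the products:
\begin{itemize}
\item Both functions have period $2i\K'$, and $\Gamma(\omega+2\gamma)=\Theta(\omega)\Gamma(\omega)$.
\item $\Theta(\omega+2\K)=-\mathsf e(-\omega)\Theta(\omega)$, and $\Theta$ has simple zeros exactly on $2\K\Z+2i\K'\Z$.
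\item $\Gamma$ has no zeros or poles in $0<\Re\omega<2\K+2\gamma$.
\end{itemize}
Put
\[
\Phi(\omega)=\frac{\prod_{l=1,2}\Gamma(\omega_l+\omega)\Gamma(\omega_l+2\gamma-\omega)}{\prod_{l=3,4}\Gamma(\omega_l+\omega)\Gamma(\omega_l+2\gamma-\omega)}.
\]

\begin{theorem}\label{t:exact}
For all stable parameters and all $y(1)\ge y(2)\ge0$,
\[
\PP_y(\tau<\infty)=1+\frac{c_*(\mu_1-\lambda_1)}{(1-\rho_2)\Phi(\omega_1)}\sum_{\pm}\ \Res_{\omega=i\K'\pm\gamma}\ \frac{\Phi(\omega)}{a(\omega)^{y(1)-y(2)}\,b(\omega)^{y(2)}} .
\]
If $\rho_1>\rho_2$, then \eqref{e:busy} holds with the constant polynomial
\[
\Pi=\mathsf D(\rho_2/\rho_1)=\frac{\mu_1-\lambda_1}{1-\rho_2}\,\frac{\Phi(\omega_2)}{\Phi(\omega_1)}.
\]
\end{theorem}
\begin{proof}
The function $\Phi$ is holomorphic and zero-free on $0\le\Re\omega\le2\gamma$, and $\Phi(2\gamma-\omega)=\Phi(\omega)$. Since $\omega_1+\omega_2=\omega_3+\omega_4$, the quotient
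\[
\frac{\Theta(\omega_1-\omega)\Theta(\omega_2-\omega)}{\Theta(\omega_3-\omega)\Theta(\omega_4-\omega)}
\]
is elliptic. By Lemma \ref{l:param}(iii), it is a constant multiple of $1-\rho_2/\xi$. The functional equation of $\Gamma$ then shows that
\begin{equation}\label{e:even}
\Phi/(1-\rho_2/\xi)\ \text{ is an even function of }\omega.
\end{equation}

Consider $E(\omega)=\mathsf D(b(\omega))/\Phi(\omega)$. It is holomorphic on the strip, has period $2i\K'$, and satisfies $E(2\gamma-\omega)=E(\omega)$. By \eqref{e:AD} and \eqref{e:even}, it is even on the imaginary axis. So $E(\omega+2\gamma)=E(\omega)$ on that axis, and $E$ extends to an entire doubly periodic function. Hence $E$ is constant.

On $[0,\omega_1]$ we have $0<b<1$, so $\mathsf D(b)=E\Phi$ continues analytically along this segment. As $b(\omega_1)=\rho_2$, we get $E=\mathsf D(\rho_2)/\Phi(\omega_1)$, and $\mathsf D(\rho_2)$ is given by \eqref{e:norm}.

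Let $\tilde v(k,j)$ be the sum of the residues of $a^{-k}b^{-j}\Phi$ at $\omega_3$ and $-\omega_3$. By periodicity this is the sum in the theorem, so we must show that $v=-c_*E\tilde v$. We check four properties.
\begin{enumerate}
\item $\tilde v$ satisfies the equation \eqref{e:rec}, by Lemma \ref{l:param}(i).
\item $\tilde v(k+1,-1)=\tilde v(k,0)$. Indeed, $a^{-k}(\xi-1)\Phi$ is even by \eqref{e:sym} and \eqref{e:even}, so its two residues cancel.
\item $\tilde v(0,j)=0$. The function $b^{-j}\Phi$ is symmetric about $\omega_3$, so its residue there is zero. It is regular at $-\omega_3$, because $b(-\omega_3)$ is finite and nonzero, and $\Phi(-\omega)=\Phi(\omega)(1-\xi)/(1-\rho_2/\xi)$ is regular at $\omega_3$.
\item $v(k,0)=-c_*E\tilde v(k,0)$. At $\omega_3$, $a$ has a simple zero and $b$ vanishes, so \eqref{e:AD} applies nearby. With \eqref{e:even} and Lemma \ref{l:param}(i), it gives
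\[
E\big(\Phi(\omega)-\Phi(-\omega)\big)=\mu_2(\xi-\rho_2/\xi)\mathsf A(a)=-\frac{\mathsf A(a)\,a'}{c_*a}.
\]
Multiply by $a^{-k}$ and take the residue at $\omega_3$.
\end{enumerate}
The recursion \eqref{e:rec} determines a function row by row from its values on $\{j=0\}$ and $\{k=0\}$. Hence $v=-c_*E\tilde v$.

Now let $\rho_1>\rho_2$. The $j$th Taylor coefficient of $\mathsf D$ is $\Es_1(z)$ for $z(2)=j$. In \eqref{e:bn}, the terms with $z(2)>n/2$ add up to $O(e^{-cn}\rho^n)$, and \eqref{e:Es} applies to the others. Thus $\Pi=\mathsf D(\rho_2/\rho_1)$. On $[0,\K]$ the function $b$ first decreases and then increases, and $b(\omega_2)=\rho_2/\rho_1<1$. So $\mathsf D(b)=E\Phi$ continues up to $\omega_2$, which gives the last formula.
\end{proof}

\subsection{A closed form valid for all initial points}
Again let $\rho=\rho_1\ge\rho_2$. For $0\le j\le m$ put
\[
g_1(m,j)=\PP_{(m,j)}(\tau<\infty)-r^{m-j},
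\]
and let $g_2$ be the same function with the two queues interchanged. Theorem \ref{t:exact} gives both. Define
\begin{align*}
\phi_n(x)&=q_n^1(x)+q_n^2(x)-r^{n-|x|}=r^{n-|x|}+g_1(n-x(1),x(2))+g_2(n-x(2),x(1)),\\
\Delta_i(j)&=g_i(n,j)-g_i(n+1,j),\\
\psi(x)&=x(1)x(2)-\frac{\mu_2}{\mu_1}\binom{x(1)+1}2-\frac{\mu_1}{\mu_2}\binom{x(2)+1}2 .
\end{align*}
Let $\epsilon_n=(1-\rho)^2\rho^n$ if $\rho_1=\rho_2$, and $\epsilon_n=0$ otherwise.

We also need $\mathsf t(x)=\EE_x\tau_0$, which is explicit. Let $\pi^i_s(l)$ be the classical probability that the $i$th $M/M/1$ queue, started from $l$, is empty at time $s$. In continuous time the two queues are independent, so the fundamental matrix formula for mean hitting times reads
\[
\mathsf t(x)=\frac1{(1-\rho_1)(1-\rho_2)}\int_0^\infty\big(\pi^1_s(0)\pi^2_s(0)-\pi_s^1(x(1))\pi_s^2(x(2))\big)\,ds .
\]

\begin{theorem}\label{t:uniform}
Let
\[
\hat p_n(x)=\phi_n(x)-\phi_n(0)+\sum_{i=1}^2\Delta_i(0)\big((\mu_i-\lambda_i)\mathsf t(x)-x(i)\big)+\epsilon_n\big(\psi(x)-(\lambda_1+\lambda_2)\mathsf t(x)\big).
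\]
For all stable parameters,
\[
\max_{x\in A_n\setminus\{0\}}\frac{|p_n(x)-\hat p_n(x)|}{p_n(x)}\le Ce^{-cn}.
\]
\end{theorem}

The proof uses the following expansion.

\begin{lemma}\label{l:asym}
Uniformly in $0\le j\le m$,
\[
g_i(m,j)=\rho^m\ell_i(m,j)+O\big(e^{-cm}(\rho^m\vee r^{m-j})\big).
\]
If $\rho_1>\rho_2$, then $\ell_2=0$ and $\ell_1=\Lambda\doteq\mathsf D(\rho_2/\rho_1)/\mathsf D(\rho_2)>0$. If $\rho_1=\rho_2$, then $\ell_i(m,j)=\Lambda_i+(1-\rho)(m\mu_{3-i}/\mu_i-j)$ for some constants $\Lambda_i$.
\end{lemma}
\begin{proof}
\emph{The function $g_1$ for $j=0$.} Let $W(a)=1-\lambda_1a-\mu_1/a$, and let $\xi_0(a)$ be the root of smaller modulus of $\mu_2\xi+\lambda_2/\xi=W(a)$. It is a power series in $1/W$ with nonnegative coefficients, convergent for $|W|>2\eta_2$. On the annulus $1\le|a|\le1/\rho$ we have
\[
|W(a)|\ge W(|a|)\ge\lambda_2+\mu_2>2\eta_2,
\]
and the first inequality is strict unless $a>0$. So $\xi_0$ is holomorphic near the annulus, and $|\xi_0|\le\rho_2$ on it. By \eqref{e:AD}, for $|a|$ slightly less than $1$,
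\begin{equation}\label{e:cont}
\sum_{m\ge1}\PP_{(m,0)}(\tau<\infty)a^m=\frac a{1-a}-\frac{a(1-\xi_0)\,\mathsf D(a\xi_0)}{\mu_1(1-a)(1-\rho a)} .
\end{equation}
The singularity at $a=1$ is removable, by \eqref{e:norm}.

If $\rho_2<\rho$, then $|a\xi_0|<1$ on the annulus. So \eqref{e:cont} continues to a disc of radius larger than $1/\rho$. Its only pole there has principal part $\Lambda/(1-\rho a)$.

If $\rho_2=\rho$, then $r=\rho$. Started from $(j+1,j)$, the walk $Y$ agrees for $j$ steps with the \emph{free walk}, which has no constraints. The free walk hits $\partial B$ from there with probability $r$. Proposition \ref{p:drift} and Chernoff's bound thus give $v(1,j)=1-\rho+O(e^{-cj})$. Hence $\mathsf D(b)-(\mu_1+\mu_2)(1-\rho)/(1-b)$ is holomorphic in a disc of radius larger than $1$. On the annulus $|a\xi_0|\le1$, with equality only at $a=1/\rho$. Differentiating \eqref{e:curve} there gives $1-a\xi_0\sim(1+\mu_1/\mu_2)(1-\rho a)$. So \eqref{e:cont} again continues beyond $|a|=1/\rho$, and its only pole has leading term $(1-\rho)(\mu_2/\mu_1)(1-\rho a)^{-2}$.

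In both cases, extracting coefficients gives $g_1(m,0)=\rho^m\ell_1(m,0)+O(e^{-cm}\rho^m)$.

\emph{The function $g_1$ for all $j$.} The difference $g_1-\rho^m\ell_1$ is bounded. A direct calculation shows that it is harmonic for the free walk in $0<j<m$. It is $O(e^{-cm}\rho^m)$ on $j=0$ and $O((1+m)\rho^m)$ on $j=m$.

The functions $\rho^m$ and $r^{m-j}$ are harmonic for the free walk and are not proportional. By the strict H\"older inequality, for $0<s<1$ and small enough $c'>0$, the function
\[
e^{-c'm}(\rho^m)^{1-s}(r^{m-j})^s
\]
is superharmonic. If $s$ and then $c'$ are chosen small, a constant multiple of it dominates $|g_1-\rho^m\ell_1|$ on $j=0$ and on $j=m$. The free walk leaves $\{0<j<m\}$ almost surely, so the domination holds throughout. This proves the claim for $g_1$.

\emph{The function $g_2$.} If $\rho_1=\rho_2$, use symmetry. Otherwise $r<\rho$. Consider the limit walk with the queues interchanged. For this walk, $r^{m-j}$ is bounded and subharmonic on $0\le j<m$. By Proposition \ref{p:drift}, it tends to $0$ along paths that never hit $\partial B$. Hence $g_2\ge0$. The function
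\[
r^{m-j}+\frac{r(1-r)}{\rho-r}\,r^m(r/\rho)^j
\]
is positive, harmonic, and at least $1$ on $\partial B$. Hence $g_2\le Cr^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uniform}]
Let $L$ be the generator of $X$, and let $0<|x|<n$. The function $q^{3-i}_n$ obeys the constraint on $\partial_i$, and $g_i$ is harmonic for the free walk there. Therefore
\[
L\phi_n(x)=\sum_i\mu_i1_{\{x(i)=0\}}\Delta_i(|x|).
\]
We have $L\mathsf t=-1$, and direct calculation gives
\begin{align*}
L\big((\mu_i-\lambda_i)\mathsf t-x(i)\big)&=-\mu_i1_{\{x(i)=0\}},\\
L\big(\psi-(\lambda_1+\lambda_2)\mathsf t\big)&=\sum_i\mu_i1_{\{x(i)=0\}}|x|\qquad\text{if }\rho_1=\rho_2.
\end{align*}
By Lemma \ref{l:asym} and Theorem \ref{t:LD},
\[
|L\hat p_n(x)|\le\sum_i\mu_i1_{\{x(i)=0\}}\big|\Delta_i(|x|)-\Delta_i(0)+\epsilon_n|x|\,\big|\le Ce^{-cn}f(x)\le Ce^{-cn}p_n(x).
\]
Also $\hat p_n(0)=0$. On $\partial A_n$ we have $\phi_n=1$ and $\mathsf t\le Cn$, so $\hat p_n=1+O(n^2\rho^n)$ there. Dynkin's formula now gives
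\[
|\hat p_n(x)-p_n(x)|\le Cn^2\rho^np_n(x)+Ce^{-cn}\,\EE_x\sum_{k<\tau_n\wedge\tau_0}p_n(X_k).
\]
By the Markov property, the last expectation equals $\EE_x[\tau_n;\tau_n<\tau_0]$. By \eqref{e:trunc}, this is at most $C_0np_n(x)+C\rho^{2n}\le Cn\,p_n(x)$.
\end{proof}

\begin{remark}\label{r:sharp}\em
Let $\rho_1>\rho_2$. Fix $z\in\mathbb R_+^2$ with $(\mu_1-\lambda_1)z(2)>z(1)$, and put $x=\lfloor n\varepsilon z\rfloor$ with $\varepsilon>0$ small. Then $f(x)=\rho^{n-x(1)}$ for large $n$. Theorem \ref{t:uniform} and Lemma \ref{l:asym} give
\[
p_n(x)-q_n(x)=\Lambda\rho^n\Big((1-\rho)\big((\mu_1-\lambda_1)\mathsf t(x)-x(1)\big)-1+o(1)\Big).
\]
Since $\mathsf t(x)\ge x(2)$, this is at least $cn\rho^n$ for large $n$. The relative error is thus at least $n^{-C}\rho^{x(1)}$, so the base $\theta=\rho$ in Theorem \ref{t:main}(b) cannot be lowered. For $z(1)=0$ we have $q_n(x)\sim\Lambda\rho^n$, and so $q_n(x)/p_n(x)\to0$. Hence a restriction on $x(1)$ is needed in Theorem \ref{t:main}(a).
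\end{remark}

\section{Comparison with earlier work}\label{s:compare}
\paragraph{Assumptions and initial points.}
For two parallel queues, Theorem \ref{t:main}(a) gives \cite[Theorem 6.1]{US} without \eqref{e:old}. The cases $r^2\ge\rho_2$ and $\rho_1=\rho_2$, and the region along $\partial_1$, are left open in \cite[Sections 8 and 9]{US}. Theorems \ref{t:main}, \ref{t:exact} and \ref{t:uniform} cover all three. It is also predicted in \cite{US} that $q_n^2$ is accurate at $(0,j)$ when $j/n$ stays above $1-\log\rho/\log r$. This follows from Theorem \ref{t:uniform}: for $\rho_1>\rho_2$ we have $\hat p_n-q_n^2=O(n\rho^n+e^{-cn}r^{n-j})$ at that point, while $p_n\ge cr^{n-j}$.

\paragraph{Other networks.}
For general networks, \cite{S15} proves $p_n(T_n(y))\to\PP_y(\tau<\infty)$ for fixed $y$, where neither side is small. The closest result in higher dimension is \cite{S25}, on tandem networks. It removes the constraint of the first queue in the line, whether or not that queue is a bottleneck, and gives an explicit error exponent on part of the state space. Theorem \ref{t:main} does not contain that statement, but it allows arbitrary routing, and Theorem \ref{t:all} covers every nonzero initial state.

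\paragraph{Analysis of $\PP_x(\tau_n<\tau_0)$.}
The coupling up to $\sigma_1$, the truncation of time and the use of subharmonic functions for the lower bound follow \cite{US}. Piecewise affine subsolutions with pieces indexed by sets of nodes come from importance sampling \cite{DSW,DW,S10}, where they need to be sharp only at the origin. Sums of log-linear functions serve as supermartingales in \cite{S25}. The new ingredients here are Proposition \ref{p:extreme}, which makes the bounds sharp at every initial point, and the flow inequality \eqref{e:flow}. The proof of Proposition \ref{p:drift} adapts the usual estimate for the reflection map of \cite{HR}.

Last exit decompositions such as \eqref{e:last} are classical. Exact first order asymptotics for passage times in an orthant are studied in \cite{McD}. For bounded $x\ne0$, $p_n(x)$ is of order $n^{d_*-1}\rho^n$, where $d_*$ is the number of bottlenecks \cite{Bl} (see also \cite[Propositions 1 and 2]{BLS}). The degree of $\Pi$ in \eqref{e:busy} is therefore exactly $d_*-1$.

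\paragraph{Formula for $\PP_y(\tau<\infty)$.}
An exact formula is proved in \cite{US} for $r^2=\rho_1\rho_2$. The proof of Theorem \ref{t:exact} uses the kernel method \cite{FIM}, which was applied to harmonic functions in \cite{Ra}. Jacobi functions parametrize surfaces of this kind in \cite{BdTR}. Solving first order difference equations by generalized gamma functions is the subject of \cite{Ru}. The residue representation is a lattice Sommerfeld integral, in the spirit of \cite{SK}.

\section{Conclusion}
Stability alone suffices for $\PP_y(\tau<\infty)$ to approximate the overflow probability with exponentially decaying relative error, once the constraint is removed at a bottleneck of initial length of order $n$. For two parallel queues, there is an explicit approximation of this accuracy for all stable parameters and all nonzero initial states.

Two questions remain open. First, we have no formula for $\PP_y(\tau<\infty)$ in a general network, and \eqref{e:all} also involves the Green function $\mathcal G$. A closed form like Theorem \ref{t:uniform} is not proved beyond two parallel queues. Second, Remark \ref{r:sharp} shows that the uniform bound $n^C\rho^{x(1)}$ has the best base for two parallel queues, but we have not determined the exact decay rate of the error at each initial point.

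\end{document}
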